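\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\begin{document}

\title{Sharp electromagnetic extension of the Buchdahl-Andr\'easson bound in $f(R,T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how compact a static charged sphere can be in $f(R,T)=R+2\chi T$ gravity, without choosing an interior metric or an equation of state. The matter obeys $\rho\ge0$ and $p_r+2p_t\le\Omega\rho$, and the enclosed charge nowhere exceeds the total charge $Q$ in magnitude. The field equations are reduced to a pair of Riccati equations, which yield a closed form bound on $M/R$ that is exact in $\chi$, $\Omega$ and $Q$. The bound is optimal: every mass $M\ge|Q|$ below it belongs to a regular star. For matter which is effectively softer than radiation, as happens for $\Omega=1$ and any $\chi>0$, a single thin shell is not the most compact configuration, and the bound acquires a term linear in $|Q|$. At $\chi=0$ our result extends Andr\'easson's sharp inequality for charged spheres from $\Omega=1$ to all $\Omega\ge0$. For $\Omega<3$ a positive coupling lowers the bound. The opposite trend found in earlier exact models is due to a surface layer.
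\end{abstract}

\section{Introduction}\label{sec1}

The general theory of relativity (GR) accounts for gravitational phenomena from the solar system to merging black holes. Nevertheless, early inflation \cite{Starobinsky} and the present acceleration of the universe \cite{Riess} have led many investigators to enlarge the Einstein-Hilbert action. Harko \textit{et al} \cite{Harko} proposed a Lagrangian $f(R,T)$ which depends on the trace $T$ of the energy-momentum tensor as well as on the Ricci scalar $R$. Its linear version, $f=R+2\chi T$, agrees with GR in vacuum, so that any departure has to be sought inside matter. Isotropic \cite{Moraes}, anisotropic \cite{Deb,Maurya} and charged \cite{Pretel} stars have all been modelled in this theory.

A basic question in any such theory is how much mass can be held at rest within a given radius. In GR, Buchdahl \cite{Buchdahl} found $M/R\le4/9$ for a perfect fluid whose density does not increase outwards. Andr\'easson \cite{And08} replaced isotropy and monotonicity by the condition $p_r+2p_t\le\Omega\rho$ and obtained, for non-negative $\rho$ and $p_r$, the sharp bound $2M/R\le1-(1+2\Omega)^{-2}$. Karageorgis and Stalker \cite{KS} gave a different proof, based on a planar differential inequality. Charged spheres were studied in refs.~\cite{Mak,GR,Sharma,Dadhich}. The best general result is again due to Andr\'easson \cite{And09}, who showed that for $\Omega=1$
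\begin{equation}
\sqrt M\le\frac{\sqrt R}{3}+\sqrt{\frac R9+\frac{Q^2}{3R}},\label{and}
\end{equation}
and that thin shells saturate this inequality. Guilfoyle's stars reach the same curve when their central pressure diverges \cite{LZ}. The inequality has been extended to a cosmological constant \cite{ABM} and to higher dimensions \cite{Wright}, in both cases for $\Omega=1$. Other values of $\Omega$ were set aside in ref.~\cite{And09}, with the remark that no simple formula survives in the presence of charge.

In linear $f(R,T)$ gravity, the upper bounds known to us belong to particular exact solutions. Pappas \textit{et al} \cite{Pappas} extended the interior Schwarzschild solution and found that its central pressure diverges at $2M/R=1-\frac19(1+\chi/4\pi)^{-2}$. Bhattacharya, Sharma and Maharaj \cite{BSM} included charge by means of the Buchdahl-Vaidya-Tikekar ansatz. Expanding to first order in $\chi$ and in the spheroidal parameter, they arrived at a charged generalization of the Buchdahl bound, which at $\chi=0$ reads
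\begin{equation}
\frac MR\le\frac{8/9}{1+\sqrt{1-8\alpha^2/9}},\qquad \alpha=\frac{|Q|}{M}.\label{bsm}
\end{equation}
In both studies the limit grows with $\chi$. Recently, Pandya \textit{et al} \cite{Pandya} observed that the boundary condition customary in such models generally requires a surface layer.

In this paper, we obtain a bound which depends neither on an ansatz nor on an expansion, and we prove that it cannot be improved. The result is Eq.~(\ref{main}). The main difficulty is that a positive coupling makes the matter effectively softer than the electric field. The argument behind (\ref{and}) then ceases to be sharp, and the limiting star consists of a charged core under stress surrounded by a thin shell. To our knowledge, the bound in this regime is new in GR as well, where it applies to $\Omega<1$.

The paper is organized as follows. Sec.~\ref{sec2} gives the field equations. In Sec.~\ref{sec3} they are brought to Riccati form, and a comparison principle and an exact charged core are derived. The boundary conditions are treated in Sec.~\ref{sec4} and the conditions on the matter in Sec.~\ref{sec5}. In Sec.~\ref{sec6} we derive the compactness bound, construct stars which fill the range below it, and examine its features. Sec.~\ref{sec7} contains our concluding remarks.

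\section{Field equations with an electromagnetic source}\label{sec2}

With $G=c=1$ and signature $(-,+,+,+)$, we take the action
\begin{equation}
S=\int\Big[\frac{R+2\chi T}{16\pi}+\mathcal L_m+\mathcal L_e\Big]\sqrt{-g}\,d^4x,
\end{equation}
where $\mathcal L_m$ and $\mathcal L_e$ are the matter and Maxwell Lagrangians. The matter tensor is $\mathcal M^a{}_b=\mathrm{diag}(-\rho,p_r,p_t,p_t)$, and the Maxwell tensor $\mathcal E_{ab}$ is traceless. As in refs.~\cite{Deb,Maurya}, we identify $\mathcal L_m$ with the mean pressure
\[
P=\tfrac13(p_r+2p_t),
\]
and use the standard prescription $g^{cd}\,\delta\mathcal M_{cd}/\delta g^{ab}=-2\mathcal M_{ab}+Pg_{ab}$. The field equations are then
\begin{equation}
G_{ab}=8\pi(\mathcal M_{ab}+\mathcal E_{ab})+\chi(3P-\rho)g_{ab}+2\chi(\mathcal M_{ab}-Pg_{ab}).\label{fe}
\end{equation}
For $p_r=p_t$ they coincide with the equations of ref.~\cite{BSM}.

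Writing $\kappa=\chi/8\pi$, we may regard (\ref{fe}) as the Einstein-Maxwell equations with the effective source
\begin{equation}
\tilde\rho=(1+3\kappa)\rho-\kappa P,\qquad
\tilde p_{r,t}=(1+2\kappa)p_{r,t}-\kappa(\rho-P),\label{eff}
\end{equation}
whose mean pressure is $\tilde P=(1+3\kappa)P-\kappa\rho$. The map $(\rho,P)\mapsto(\tilde\rho,\tilde P)$ has determinant $d=(1+2\kappa)(1+4\kappa)$. Throughout, we assume
\begin{equation}
\chi>-2\pi.
\end{equation}
This is the largest interval containing $\chi=0$ on which (\ref{eff}) is invertible. From now on, $R$ denotes the radius of the star.

\section{Einstein-Maxwell system in Riccati form}\label{sec3}

Let the interior line element be
\begin{equation}
ds_-^2=-e^{2\nu(r)}dt^2+e^{2\mu(r)}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),
\end{equation}
let $q(r)$ be the charge within radius $r$, and put
\[
y=e^{-\mu},\qquad z=ry\nu'.
\]
In these variables, Eq.~(\ref{fe}) becomes
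\begin{align}
8\pi r^2\tilde\rho+q^2/r^2&=1-y^2-2ryy',\label{e1}\\
8\pi r^2\tilde p_r-q^2/r^2&=y^2+2yz-1,\label{e2}\\
8\pi r^2\tilde p_t+q^2/r^2&=ry(y'+z')+z^2,\label{e3}
\end{align}
and the charge density is $\sigma=yq'/4\pi r^2$. These equations imply the equilibrium condition
\begin{equation}
\tilde p_r'=-(\tilde\rho+\tilde p_r)\nu'+\frac2r(\tilde p_t-\tilde p_r)+\frac{qq'}{4\pi r^4}.\label{tov}
\end{equation}

We call the interior \emph{regular} if $y$, $z$ and $q$ are continuous and piecewise $C^1$ on $[0,R]$, with $y>0$, $y(0)=1$ and $q(0)=0$, and if $\rho$, $p_r$, $p_t$ and $\sigma$ are bounded and piecewise continuous. Near the centre we then have $q=O(r^3)$, and Eqs.~(\ref{e1}) and (\ref{e2}) give $1-y=O(r^2)$ and $z=O(r^2)$.

We now introduce
\begin{equation}
H=r(1-y),\qquad Z=rz.
\end{equation}
Here $H$ is the Brown-York energy \cite{BY}, whose relation to the Buchdahl limit was stressed by Dadhich \cite{Dadhich}, and $Z$ is the Tolman mass divided by $e^\nu$. Both are $O(r^3)$ at the centre. Eq.~(\ref{e1}), and the sum of (\ref{e1}), (\ref{e2}) and twice (\ref{e3}), take the form
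\begin{align}
r^2yH'&=\tfrac12(q^2-H^2)+4\pi r^4\tilde\rho,\label{rH}\\
r^2yZ'&=q^2-Z^2+4\pi r^4(\tilde\rho+3\tilde P).\label{rZ}
\end{align}
Conversely, given $q$, $\rho$ and $P$, a solution of (\ref{rH}) and (\ref{rZ}) with $y>0$ solves all the field equations, once $\tilde p_r$ is defined by (\ref{e2}).

\subsection{Comparison principle}\label{sec31}

Let $\Phi$ be a Lipschitz, piecewise $C^1$ function with $\Phi(0)=0$. Put
\[
W=Z-\Phi(H),\qquad \ell=\Phi'(H),\qquad \Sigma_\ell=\ell\tilde\rho-(\tilde\rho+3\tilde P).
\]
Subtracting $\ell$ times (\ref{rH}) from (\ref{rZ}), we find
\begin{equation}
r^2yW'+(Z+\Phi)W=-F,\qquad
F=\Phi^2-\frac\ell2H^2-\Big(1-\frac\ell2\Big)q^2+4\pi r^4\Sigma_\ell.\label{id}
\end{equation}
The function $W$ is Lipschitz, and (\ref{id}) holds almost everywhere. On the set where $H$ sits at a corner of $\Phi$, both $H'$ and $(\Phi\circ H)'$ vanish almost everywhere, so either one-sided slope may be used there.

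The coefficient $a=(Z+\Phi)/r^2y$ is bounded, and $W(0)=0$. If $F\ge0$, then $W\exp\int_0^ra\,dr$ is non-increasing. Therefore
\begin{equation}
F\ge0\ \text{on}\ (0,R)\quad\Longrightarrow\quad Z\le\Phi(H)\ \text{on}\ [0,R],\label{cp}
\end{equation}
and the inequality is strict at $r=R$ if $F>0$ on some interval.

For a linear function $\Phi=\ell H$, we have
\begin{equation}
F=\ell\Big(\ell-\frac12\Big)H^2+\Big(\frac\ell2-1\Big)q^2+4\pi r^4\Sigma_\ell.\label{Flin}
\end{equation}
The case $\ell=2$ is, in other variables, the estimate of refs.~\cite{KS,And09}. For $\ell<2$ the charge term has the wrong sign, and a nonlinear $\Phi$ is needed. The following solution shows which one to take.

\subsection{Charged core model}\label{sec32}

Suppose that $\rho=P=0$, so that $\tilde\rho=\tilde P=0$ and $\tilde p_t=-\tilde p_r/2$. Eq.~(\ref{tov}) becomes
\begin{equation}
(r^3e^\nu\tilde p_r)'=\frac{e^\nu qq'}{4\pi r}.\label{corep}
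\end{equation}
Thus $\tilde p_r\ge0$ if the core is flat near the centre and $q^2$ does not decrease.

Let $q=q_1>0$ be constant for $r\ge r_0$, and let $H=Z=0$ at $r_0$. Eq.~(\ref{e1}) gives
\begin{equation}
y^2=1-\frac{q_1^2}{r_0r}+\frac{q_1^2}{r^2},\label{corey}
\end{equation}
which is positive for all $r$ if $q_1/r_0<2$. In terms of $\tau=\int_{r_0}^rq_1\,dr/(2r^2y)$, the solutions of (\ref{rH}) and (\ref{rZ}) are $H=q_1\tanh\tau$ and $Z=q_1\tanh2\tau$. Eliminating $\tau$, we obtain
\begin{equation}
Z=q_1\,\psi(H/q_1),\qquad \psi(s)=\frac{2s}{1+s^2}.\label{core}
\end{equation}

\section{Boundary conditions at the stellar surface}\label{sec4}

Outside the star the metric is that of Reissner and Nordstr\"om, with mass $M>0$ and charge $Q=q(R)$. We write
\[
u=\frac MR,\qquad\beta=\frac{|Q|}{R},
\]
and assume $\beta<1$. For $|Q|\le M$, this says that the surface lies outside the outer horizon.

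Since (\ref{fe}) has the Einstein form, a matching without a surface layer requires continuity of the induced metric and the extrinsic curvature \cite{Israel,Rosa}. After a rescaling of $t$, this amounts to continuity of $y$ and $z$. Their surface values are therefore
\begin{equation}
y_R=\sqrt{1-2u+\beta^2},\qquad z_R=z_b(y_R),\qquad z_b(y)\equiv\frac{1-\beta^2-y^2}{2y}.\label{bc}
\end{equation}
By (\ref{e2}), the condition on $z$ is the same as $\tilde p_r(R)=0$. A regular interior satisfying (\ref{bc}) will be called a \emph{regular star}. We note that $z_b$ is decreasing and convex for $y>0$, that $z_b(1-\beta)=\beta$, and that $M\ge|Q|$ is equivalent to $y_R\le1-\beta$.

In refs.~\cite{Pappas,BSM} the metric is continuous, but the condition imposed is $p_r(R)=0$. Eqs.~(\ref{eff}) and (\ref{e2}) then give the interior value
\begin{equation}
z(R^-)=z_b(y_R)-\frac{\delta}{2y_R},\qquad\delta=\chi R^2(\rho-P)\big|_{r=R}.\label{delta}
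\end{equation}
The jump in $z$ represents a layer with no effective energy and with surface pressure $\delta/(16\pi Ry_R)$, as was shown for uncharged stars in ref.~\cite{Pandya}. We adopt (\ref{bc}), and return to the other convention in Sec.~\ref{sec64}.

\section{Physical acceptability conditions}\label{sec5}

We fix a constant $\Omega\ge0$ and call a regular star \emph{admissible} if, throughout the interior,
\begin{enumerate}[(i)]
\item $\rho\ge0$;
\item $w\equiv\Omega\rho-(p_r+2p_t)\ge0$;
\item $|q(r)|\le|Q|$.
\end{enumerate}
Condition (ii) holds with $\Omega=1$ for collisionless matter and for a fluid with $p\le\rho/3$, and with $\Omega=3$ under the dominant energy condition. Condition (iii) holds whenever the charge density has one sign. We do not assume isotropy, monotonicity or any sign of the pressures.

We suppose that $n\equiv1+3\kappa-\kappa\Omega/3$ is positive, which is automatic if $\Omega\le9$ or $\chi\le0$. The coupling will enter the bound only through the positive number
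\begin{equation}
\gamma=\frac{1+\Omega+8\kappa\Omega/3}{n}=\frac{24\pi(1+\Omega)+8\Omega\chi}{24\pi+(9-\Omega)\chi}.\label{gamma}
\end{equation}
Substituting $3P=\Omega\rho-w$ in (\ref{eff}), we obtain
\begin{equation}
\tilde\rho=n\rho+\frac\kappa3w,\qquad \tilde\rho+3\tilde P=\gamma n\rho-\Big(1+\frac{8\kappa}3\Big)w,\label{cone}
\end{equation}
and hence
\begin{equation}
\Sigma_\ell=(\ell-\gamma)n\rho+\Big[1+\frac{(8+\ell)\kappa}{3}\Big]w.
\end{equation}
The square bracket is linear in $\ell$. It equals $d/n>0$ at $\ell=\gamma$, and $1+10\kappa/3>0$ at $\ell=2$. Consequently, (i) and (ii) imply
\begin{equation}
\Sigma_\ell\ge0\qquad\text{for}\quad\gamma\le\ell\le\max(\gamma,2).\label{Sig}
\end{equation}

We shall also need a converse:
\begin{equation}
0<\tilde\rho+3\tilde P<\gamma\tilde\rho\quad\Longrightarrow\quad w>0,\ \ \rho>0.\label{conv}
\end{equation}
Indeed, $w=n\Sigma_\gamma/d>0$, and then the second relation in (\ref{cone}) gives $\rho>0$.

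For $\chi<0$ and $\Omega<3$ it would be pointless to add the requirement $p_r\ge0$, because no star with charge of one sign satisfies it. To see this, note that
\[
\tilde p_r=(1+2\kappa)p_r+|\kappa|\big[(1-\Omega/3)\rho+w/3\big].
\]
If $p_r\ge0$, then $p_r$, $\rho$ and $w$, and therefore $|\tilde\rho|$ and $|\tilde p_t|$, are bounded by constant multiples of $\tilde p_r\ge0$. As $qq'\ge0$, Eq.~(\ref{tov}) gives $\tilde p_r'\ge-C\tilde p_r/r$ for some constant $C$. Thus $r^C\tilde p_r$ is non-decreasing, and $\tilde p_r(R)=0$ forces all the matter variables to vanish. Eq.~(\ref{tov}) then gives $q=0$, so that $M=0$.

\section{Sharp compactness bound in $f(R,T)$ gravity}\label{sec6}

\subsection{Uncharged case: ($Q=0$)}\label{sec61}

Here $q\equiv0$ by (iii), and $y_R<1$. We take $\Phi=\ell H$ with $\ell=\max(\gamma,1)$. By (\ref{Flin}) and (\ref{Sig}), $F\ge0$, and $F>0$ near the surface because $H(R)>0$. Hence $z_b(y_R)<\ell(1-y_R)$, that is,
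\[
(1-y_R)\big[1-(2\ell-1)y_R\big]<0.
\]
This is impossible for $\ell=1$, so there is no uncharged admissible star when $\gamma\le1$. For $\gamma>1$ we obtain
\begin{equation}
\frac MR<\frac{2\gamma(\gamma-1)}{(2\gamma-1)^2},\label{unch}
\end{equation}
which is the bound of ref.~\cite{And08} with $1+\Omega$ replaced by $\gamma$.

\subsection{Charged case: ($Q\neq0$)}\label{sec62}

We assume for the moment that $|Q|\le M$, so that $H(R)\ge|Q|$.

If $\gamma\ge2$, we take $\Phi=\gamma H$. All the terms in (\ref{Flin}) are non-negative, and the first is positive near the surface. Hence $Z<\gamma H$ at $r=R$. In this case we set $s_0=\eta=0$.

Now let $0<\gamma<2$. The function $\psi$ of Eq.~(\ref{core}) is strictly concave on $[0,1]$, where its slope $\psi'=2(1-s^2)/(1+s^2)^2$ falls from $2$ to $0$. It therefore has exactly one tangent $\gamma s+\eta$ of slope $\gamma$ there. The point of contact $s_0\in(0,1)$ and the intercept are
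\begin{equation}
s_0=\sqrt{\frac{3-\xi}{1+\xi}},\qquad
\eta=\frac{4s_0^3}{(1+s_0^2)^2}=\frac14\sqrt{(1+\xi)(3-\xi)^3},\qquad \xi=\sqrt{1+4\gamma}.\label{eta}
\end{equation}
Since $\psi(1)=1$, we have $\gamma+\eta>1$. If $\gamma<1/2$, the convex function $\frac12(s+1/s)$ thus crosses the tangent at exactly one point $s_1>1$, and it does so from below. If $\gamma\ge1/2$, we put $s_1=\infty$. We define
\begin{equation}
\phi(s)=\begin{cases}
2s,& s\le0,\\
\psi(s),&0\le s\le s_0,\\
\gamma s+\eta,& s_0\le s\le s_1,\\
\frac12(s+1/s),& s\ge s_1.
\end{cases}
\end{equation}
This function is continuous, it is $C^1$ except at $s_1$, and $\gamma\le\phi'\le2$.

With $\Phi(H)=|Q|\phi(s)$ and $s=H/|Q|$, the source term in (\ref{id}) becomes
\begin{equation}
F=Q^2\Delta(s)+\Big(1-\frac\ell2\Big)(Q^2-q^2)+4\pi r^4\Sigma_\ell,\qquad
\Delta=\phi^2-1+\frac12(1-s^2)\phi',\label{Fnl}
\end{equation}
where $\ell=\phi'(s)$. The last two terms of $F$ are non-negative by (iii) and (\ref{Sig}). It remains to examine $\Delta$.
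\begin{enumerate}[(a)]
\item For $s\le0$, $\Delta=3s^2$.
\item On $[0,s_0]$ and for $s>s_1$, direct substitution gives $\Delta=0$.
\item On $[s_0,s_1)$, $\Delta$ is a polynomial of degree at most two which vanishes at $s_0$, and $\Delta'=\gamma[(2\gamma-1)s+2\eta]$. If $\gamma\ge1/2$, it is strictly increasing. If $\gamma<1/2$, it is strictly concave, and comparison with (b) at $s_1$ gives
\[
\Delta(s_1^-)=\tfrac12(s_1^2-1)\big[\phi'(s_1^+)-\gamma\big]\ge0.
\]
In either case, $\Delta>0$ for $s_0<s<s_1$.
\end{enumerate}
Thus $F\ge0$, and (\ref{cp}) gives
\begin{equation}
Z\le|Q|\,\phi(H/|Q|)\qquad\text{throughout the star.}\label{local}
\end{equation}

At the surface, $s=h/\beta\ge1$, where $h=1-y_R$. The last branch of $\phi$ cannot occur there. Indeed, for $s>1$,
\[
z_b(y_R)-\frac\beta2\Big(s+\frac1s\Big)=\frac{h^2-\beta^2}{2hy_R}>0,
\]
so that $s\ge s_1$ would contradict (\ref{local}). Hence $s_0<s<s_1$ near the surface. There $F>0$, and (\ref{local}) is strict at $r=R$. We have thus shown, for every $\gamma>0$, that
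\begin{equation}
Z<\gamma H+\eta|Q|\qquad\text{at}\quad r=R.\label{ZH}
\end{equation}

Inserting (\ref{bc}), we can write (\ref{ZH}) as
\begin{equation}
(2\gamma-1)y_R^2-2(\gamma+\eta\beta)y_R+1-\beta^2<0.\label{quad}
\end{equation}
The left hand side is positive at $y_R=0$, and equals $2\beta(1-\beta)(1-\gamma-\eta)<0$ at $y_R=1-\beta$. It has exactly one root $y_*$ between these values, namely its smallest positive root. For $0<y_R\le1-\beta$, Eq.~(\ref{quad}) is therefore equivalent to $y_R>y_*$. By (\ref{bc}), this gives
\begin{equation}
\boxed{\frac MR<\frac12\left[1+\beta^2-\left(\frac{1-\beta^2}{\gamma+\eta\beta+\sqrt{(\gamma+\eta\beta)^2-(2\gamma-1)(1-\beta^2)}}\right)^{2}\right],}\label{main}
\end{equation}
where the quantity in round brackets is $y_*$. Here $\beta=|Q|/R$, $\gamma$ is given by (\ref{gamma}), and $\eta$ is given by (\ref{eta}) for $\gamma<2$ and vanishes for $\gamma\ge2$.

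Since $y_*<1-\beta$, the right hand side of (\ref{main}) exceeds $\beta$. Stars with $M<|Q|<R$ therefore satisfy the bound automatically. At $\beta=0$ the right hand side reduces to that of (\ref{unch}) for $\gamma>1$, and to zero for $\gamma\le1$. Hence (\ref{main}) holds for every admissible star.

\subsection{Stars which fill the allowed range}\label{sec63}

Let $M>0$, $R$ and $Q$ satisfy (\ref{main}), with $|Q|\le M$ and $\beta<1$. We construct an admissible star with exactly these parameters. We may take $Q\ge0$. The equations are invariant under a common rescaling of $r$ and $q$, so it is enough to reproduce $\beta$ and $y_R$.

\emph{The core.} If $\beta=0$, we take flat space on $0\le r\le1$. If $\beta>0$, we put $q_1=\beta$ and define $r_0$ by
\[
\frac{q_1}{r_0}=2s_0+(1-s_0^2)\beta.
\]
The right hand side lies in $[\beta,2)$. Thus $r_0\le1$, and the solution of Sec.~\ref{sec32} has $y>0$. By (\ref{corey}) and (\ref{core}), at $r=1$ it has the values
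\begin{equation}
y_1=1-\beta s_0,\qquad z_1=\beta\psi(s_0)=\beta(\gamma s_0+\eta).\label{end}
\end{equation}
To make it regular, we take flat space for $r\le r_0-\epsilon$, let $q$ rise linearly to $q_1$ on $[r_0-\epsilon,r_0]$, and solve (\ref{rH}) and (\ref{rZ}) with $\rho=P=0$. Then $H$ and $Z$ are $O(\epsilon)$ at $r_0$. By continuous dependence on initial data, the solution extends to $r=1$ with $y>0$, and its values there tend to (\ref{end}) as $\epsilon\to0$. By (\ref{corep}), $\tilde p_r\ge0$.

Consider next the slope
\begin{equation}
\ell_0=\frac{z_R-z_1}{y_1-y_R}.\label{slope}
\end{equation}
For $\beta>0$ we have $y_R\le1-\beta<y_1$ and $z_R\ge\beta>z_1$. For $\beta=0$ we have $y_R<1=y_1$ and $z_R>0=z_1$. In both cases $\ell_0>0$. Moreover, (\ref{quad}) states that
\[
z_R+\gamma y_R<\gamma+\eta\beta=z_1+\gamma y_1,
\]
which is $\ell_0<\gamma$. We fix $\epsilon$ so small that $y_R<y_1$ and $0<\ell_0<\gamma$ also hold for the end values of the regular core, and denote these values by $(y_1,z_1)$ from now on.

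\emph{The envelope.} On $1\le r\le1+\epsilon'$ we put $q=\beta r$, and let $(y,z)$ vary linearly in $r$ from $(y_1,z_1)$ to $(y_R,z_R)$. The matter is defined by (\ref{e1})--(\ref{e3}) and the inverse of (\ref{eff}). The boundary conditions (\ref{bc}) then hold exactly at $r=1+\epsilon'$. As $\epsilon'\to0$, we have uniformly in the envelope
\[
4\pi r^2\tilde\rho=\frac{ry\,(y_1-y_R)}{\epsilon'}+O(1),\qquad
4\pi r^2(\tilde\rho+3\tilde P)=\frac{ry\,(z_R-z_1)}{\epsilon'}+O(1).
\]
Both quantities are positive for small $\epsilon'$, and their ratio tends to $\ell_0\in(0,\gamma)$. By (\ref{conv}), conditions (i) and (ii) hold. Condition (iii) holds because $q$ is non-decreasing. The star is therefore admissible.

In the envelope, Eq.~(\ref{e2}) reads $8\pi r^2\tilde p_r=2y[z-z_b(y)]$. The region $z\ge z_b(y)$ is convex and contains both ends of the segment. Hence $\tilde p_r\ge0$ everywhere in the star. If $\chi\ge0$ and $\Omega\le3$, it follows that
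\[
(1+2\kappa)p_r=\tilde p_r+\kappa(\rho-P)\ge0.
\]

Together with Secs.~\ref{sec61} and \ref{sec62}, this proves the following statement.
\begin{quote}
\emph{Let $\chi>-2\pi$, $\Omega\ge0$ and $24\pi+(9-\Omega)\chi>0$. Let $M>0$, $|Q|\le M$ and $|Q|<R$. An admissible star of mass $M$, radius $R$ and charge $Q$ exists if and only if (\ref{main}) holds. The star can be chosen with a charge density of one sign and, when $\chi\ge0$ and $\Omega\le3$, with $p_r\ge0$.}
\end{quote}

\subsection{Features of the bound}\label{sec64}

\begin{enumerate}[(1)]
\item For $\chi=0$ we have $\gamma=1+\Omega$. At $\Omega=1$, $y_*=\frac13(2-\sqrt{1+3\beta^2})$, and we regain (\ref{and}). For $\Omega>1$ the formula is a direct extension of the argument of refs.~\cite{KS,And09}, since the Maxwell field itself obeys (ii). For $\Omega<1$ the coefficient $\eta$ is positive.

\item For $\Omega=1$ we have $\gamma=(6\pi+\chi)/(3\pi+\chi)$, and the uncharged bound is
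\begin{equation}
\boxed{\frac MR<\frac{6\pi(6\pi+\chi)}{(9\pi+\chi)^2}=\frac49-\frac{2\chi}{81\pi}+O(\chi^2).}
\end{equation}
Every $\chi>0$ gives $1<\gamma<2$. As $\chi\to0^+$, $\eta\simeq4(\chi/18\pi)^{3/2}$, so this term cannot be seen in an expansion in integer powers of $\chi$.

\item For $1<\gamma<2$, the right hand side of (\ref{main}) has the expansion
\[
\frac{2\gamma(\gamma-1)}{(2\gamma-1)^2}+\frac{\eta}{(\gamma-1)(2\gamma-1)^2}\,\frac{|Q|}{R}+O(\beta^2).
\]
A small charge thus raises the limit at first order, whereas in (\ref{and}) and (\ref{bsm}) it does so at second order.

\item From (\ref{gamma}),
\[
\frac{\partial\gamma}{\partial\chi}=\frac{24\pi(\Omega^2-9)}{[24\pi+(9-\Omega)\chi]^2}.
\]
Since $d\eta/d\gamma=-s_0$, the right hand side of (\ref{ZH}) increases with $\gamma$ at the rate $H-s_0|Q|>0$. Wherever the bound is positive, it therefore decreases with $\chi$ for $\Omega<3$ and increases with $\chi$ for $\Omega>3$.

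\item For $\Omega=3$, $\gamma=4$ whatever the coupling. All regular stars which obey the dominant energy condition and have $\beta<1$ therefore satisfy
\begin{equation}
\frac MR<\frac{12+21\beta^2+4\sqrt{9+7\beta^2}}{49}.\label{dec}
\end{equation}
Condition (iii) is not needed here. More generally, if (iii) is dropped, then (\ref{Flin}) with $\ell=\max(\gamma,2)$ shows that (\ref{main}) holds with this $\ell$ in place of $\gamma$ and with $\eta=0$.

\item For $\gamma<1$, that is for $\Omega<3\chi/(8\pi+3\chi)$, a minimum charge is required. If $|Q|\le M$, the surface values satisfy $Z-H=(H^2-Q^2)/(2Ry_R)\ge0$ and $H-M=(H^2-Q^2)/2R\ge0$. Eq.~(\ref{ZH}) then gives $|Q|/M>(1-\gamma)/\eta$.

\item The comparison principle does not use the boundary conditions, so it also covers the convention (\ref{delta}) of refs.~\cite{Pappas,BSM}. Let $\gamma\ge1/2$. Then $Z\le\gamma H+\eta|Q|$ throughout the interior. For $Q=0$ or $\gamma\ge2$ this follows from (\ref{Flin}) with $\ell=\gamma$. Otherwise it follows from (\ref{local}), because $\phi(s)\le\gamma s+\eta$. Hence, for $\beta^2+\delta<1$, such stars obey (\ref{main}) with $\le$ in place of $<$, and with $1-\beta^2$ replaced by $1-\beta^2-\delta$ at both places in $y_*$. A positive $\delta$ relaxes the bound.

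The surface layer accounts for the growth with $\chi$ reported in those papers. Their interior metrics depend on $\chi$ only through the integration constants, and the conditions (\ref{bc}) do not involve $\chi$. With (\ref{bc}), the compactness at which $e^{\nu(0)}$ vanishes and the central pressure diverges would be the same as in GR.
\end{enumerate}

\subsection{Stars with non-negative pressures}\label{sec65}

A single thin shell with a flat interior and $w=0$ has $Z=\gamma H$ at its surface. It realizes (\ref{main}) with $\eta$ set to zero. The core which improves on this in Sec.~\ref{sec63} has $\rho=0$ and $p_r=-2p_t>0$, and so violates the dominant energy condition. We now show that ordinary stresses also suffice to exceed the single shell value.

Let $\chi\ge0$, $1<\gamma<2$ and $0<\beta<1$, and let $y_{\rm sh}\in(0,1-\beta)$ be the value of $y_*$ for $\eta=0$. By (\ref{gamma}), $3\kappa/(1+3\kappa)<\Omega<9/5$. From (\ref{eff}),
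\[
\frac{p_r}{\rho}=\frac{\kappa(1-P/\rho)+\tilde p_r/\rho}{1+2\kappa},\qquad 2p_t=3P-p_r.
\]
At $3P=\Omega\rho$ and $\tilde p_r=0$, the first ratio lies between $0$ and $\kappa/(1+2\kappa)$, which is less than both $\Omega$ and $1/2$. It follows that
\begin{equation}
0\le p_r\le\rho,\qquad 0\le p_t\le\rho\label{ord}
\end{equation}
whenever $\rho>0$, $3P/\rho$ is close to $\Omega$, and $\tilde p_r/\rho$ is non-negative and small.

We take flat space for $r\le1$. On $[1,1+\epsilon]$ we take a constant density $\rho_0$ with $w=0$, and let $q$ rise linearly from $0$ to $\beta(1+\epsilon)$. There $H$ and $Z$ are $O(r-1)$. Since $\gamma>1$, Eqs.~(\ref{rH}) and (\ref{rZ}) give $Z-H\ge C(r-1)$ with $C>0$, for small $\epsilon$. Eq.~(\ref{e2}) reads
\[
8\pi r^2\tilde p_r=\frac{q^2}{r^2}+\frac{2(Z-H)}{r}+O\big((r-1)^2\big),
\]
so that $0\le8\pi\tilde p_r\le1$. Thus (\ref{ord}) holds if we first choose $\rho_0$ large and then $\epsilon$ small. As $\Sigma_\gamma=0$, Eqs.~(\ref{id}) and (\ref{Flin}) give at $r=1+\epsilon$
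\[
Z-\gamma H=\frac13\Big(1-\frac\gamma2\Big)\beta^2\epsilon+O(\epsilon^2)>0.
\]
The end values of this core therefore satisfy $z_1+\gamma y_1>\gamma$ and $y_1>y_{\rm sh}$.

The function $z_b(y)+\gamma y$ equals $\gamma$ at $y_{\rm sh}$ and diverges as $y\to0$. We can thus choose $y_R<y_{\rm sh}$ such that the slope (\ref{slope}) is smaller than $\gamma$ and as close to it as we wish. We attach a thin envelope as in Sec.~\ref{sec63}. In it $\rho$ is large, $3P/\rho$ is close to $\Omega$, and $\tilde p_r$ is non-negative and bounded, so (\ref{ord}) holds again. The resulting admissible star obeys the dominant energy condition, has non-negative pressures, and is more compact than the single shell with the same $\beta$.

\section{Concluding remarks}\label{sec7}

We have found the exact range of mass, radius and charge, for $|Q|\le M$, of static spheres in linear $f(R,T)$ gravity under the conditions of Sec.~\ref{sec5}. The formula of ref.~\cite{BSM} locates, to first order, the point at which one family of solutions becomes singular. Eq.~(\ref{main}) instead holds for all admissible interiors, is exact in the coupling and the charge, and cannot be lowered. The difference can be large: at $|Q|=M$, Eq.~(\ref{bsm}) stops at $M/R=2/3$, while admissible stars exist for every $M/R<1$.

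The bound changes character at $\gamma=2$, where the effective matter is exactly as stiff as the electric field. Above this value a thin shell is optimal, as in ref.~\cite{And09}. Below it, the most compact stars place their charge well inside the surface, and the bound contains the additional term $\eta|Q|$. For $\Omega=1$, GR lies precisely at the transition. Under the dominant energy condition, no value of $\chi$ takes an uncharged star beyond $M/R=24/49$ unless a surface layer is present.

The bound applies to isotropic fluids, but its optimality has been established for anisotropic matter. We have not determined the best bound within the isotropic subclass, or within the subclass obeying the dominant energy condition, although Sec.~\ref{sec65} shows that in the latter the single shell value is exceeded for $\chi\ge0$ and $1<\gamma<2$. The stability of stars close to the limit also remains to be studied.

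\end{document}
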